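\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ls}{\lesssim}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\post}{P^{\mathrm{post}}}
\newcommand{\her}{P^{\mathrm{her}}}

\title[Stability of the quantum Finner inequality]
{Stability of the quantum Finner inequality\\ and post-selection in networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

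\begin{document}

\begin{abstract}
In a network of independent quantum sources, the probability that all parties
obtain a conclusive outcome is at most a weighted product of the individual
probabilities. This is the quantum Finner inequality. For bipartite sources,
exact equality is known to certify that inconclusive rounds are caused by the
sources alone and may be discarded. We prove a robust form of this statement, for
sources shared by any number of parties. If equality holds up to a factor
$1-\eps$, then each party's acceptance test is close to a conjunction of local
flags, one for each source. Moreover, the post-selected statistics are within
squared Hellinger distance $O(\eps)$ of those produced by the same devices with
heralded sources and no post-selection. The rate is optimal, and the constants
depend neither on the dimensions nor on the success probabilities. The proof
carries over to operators the stability analysis of Finner's inequality due to
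Cook and Dembo. Its main new ingredient is an inequality for power means in which
one party acts as a commuting witness for the others.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ and $J$ be finite sets, whose elements we call \emph{sources} and
\emph{parties}. A \emph{network} is a set of pairs $(s,j)\in S\times J$, called
\emph{wires}. We write $J(s)$ for the set of parties wired to $s$ and $S(j)$ for
the set of sources wired to $j$, and assume these sets are nonempty. A
\emph{quantum model} attaches a separable Hilbert space $\cH_{s,j}$ to each wire,
and a state on $\bigotimes_{j\in J(s)}\cH_{s,j}$ to each source. After adjoining
a reference space $\cR_s$ to which no party has access, we may take this state to
be a unit vector $\psi_s$. The sources are independent, so we set
\begin{equation}
\psi_s\in\cH_s:=\cR_s\otimes\bigotimes_{j\in J(s)}\cH_{s,j},\qquad
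\Psi:=\bigotimes_{s\in S}\psi_s,\qquad \av{F}:=\av{\Psi,F\Psi}.
\end{equation}
All operators are bounded. An operator is \emph{local to $j$} if it acts only on
the wires of $j$.

Suppose each party performs a measurement, some outcomes of which are
inconclusive (for instance, no photon arrives). The event that $j$ obtains a
conclusive outcome is described by an operator $0\le E_j\le1$ local to $j$. Put
\begin{equation}\label{def:p}
\bE:=\prod_{j\in J}E_j,\qquad p_j:=\av{E_j},\qquad p:=\av{\bE},
\end{equation}
and assume $p>0$. The \emph{quantum Finner inequality} states that for weights
$\lam_j>0$ with $\sum_{j\in J(s)}\lam_j\le1$ for every $s$,
\begin{equation}\label{finner}
p\le\bar p:=\prod_{j\in J}p_j^{\lam_j}.
\end{equation}
We call $1-p/\bar p$ the \emph{deficit}. It depends only on observable
probabilities.

There is a natural way to attain equality. Let each source $s$ work with
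probability $q_s$ and otherwise send a failure signal to all its parties, and let
a party accept exactly when all its sources work. Then $p=\prod_sq_s$ and
$p_j=\prod_{s\in S(j)}q_s$, so $p=\bar p$ if the weights sum to one at every
source. Here it is harmless to discard the rounds in which some party rejects,
since this only replaces each source by a heralded one.

In general such \emph{post-selection} is not harmless. Consider three parties on a
path, with a uniform random bit on each of the two links. If the middle party
accepts only when its two bits agree, the end parties become perfectly correlated,
although they share no source. This article shows that a small deficit rules out
such effects in every network, however small $p$ may be.

\subsection{Previous works}

Finner \cite{Finner} proved the classical form of \eqref{finner}, a generalization
of H\"older's inequality to functions of overlapping sets of independent
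variables, and determined the cases of equality. Ellis, Friedgut, Kindler and
Yehudayoff \cite{EFKY} used entropy to prove stability for indicator functions and
uniform covers. Cook and Dembo \cite[Section 1.6 and Appendix A]{CD} treated
general functions and weights: if equality holds up to a factor $1-\eps$, then
each function is $O(\eps^c)$-close in $L^1$ to a tensor product. They used this to
describe sparse random graphs conditioned on a rare event. Their passage from
near-equality to product structure, and from there to the conditional law, is the
model for our argument. For recent work on the stability of the related Euclidean
Brascamp--Lieb inequalities see \cite{BC,Ammari}.

Renou, Wang, Boreiri, Beigi, Gisin and Brunner \cite{RWBBGB} introduced Finner's
inequality to the study of networks, and proved it for quantum models with
bipartite sources. A version for all quantum networks appears in Luo \cite{Luo}.
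We include a proof of the general inequality but claim no novelty for it. Its
equality case in classical models underlies the color-matching proofs of network
nonlocality in \cite{RB}. See \cite{TPLR} for a survey.

The closest earlier work is that of Boreiri, Brunner and Sekatski \cite{BBS}. For
networks with bipartite sources they showed that \emph{exact} equality self-tests
the model of failing sources described above, and deduced that post-selection then
opens no loophole. Noisy devices do not give exact equality, so a robust version
is needed before the criterion can be applied to them. It cannot be obtained by
compactness, since the dimensions are unbounded and $p$ is typically very small.
We know of no earlier robust version for quantum models, and of no description of
the equality case when a source has three or more parties. Related robust results
either assume a model for the detectors \cite{OBSS} or concern the rigidity of
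classical models \cite{BUBS}.

\subsection{Weights and marginals}

We work throughout under the following normalization.

\begin{assumption}\label{assume}
We have $0<\lam_j<1$ for all $j$ and $\sum_{j\in J(s)}\lam_j=1$ for all $s$. The
sets $J(s)$, $s\in S$, are distinct.
\end{assumption}

This loses no generality. A party of weight $1$ shares no source with any other
party and factors out of \eqref{finner}. Sources with the same set of parties can
be merged. If the weights at $s$ sum to less than one, we give the missing weight
to a new party, wired only to $s$, that always accepts. Set
\[
\mu:=\min_{j}\lam_j,\qquad \Delta:=\max_j|S(j)|.
\]
Each source has at least two parties, so
\begin{equation}\label{mu}
\mu\le\lam_j\le1-\mu,\qquad \mu\le\tfrac12,\qquad |J(s)|\le1/\mu .
\end{equation}

For $A\subseteq S$ let $\cH_A:=\bigotimes_{s\in A}\cH_s$ and
$\psi_A:=\bigotimes_{s\in A}\psi_s$, and let $V_A\xi:=\psi_A\otimes\xi$ for
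$\xi\in\cH_{S\setminus A}$. The \emph{average of $F$ over $A$} is
\begin{equation}
\E_AF:=V_A^*FV_A,
\end{equation}
extended by the identity on $\cH_A$. It plays the role of integrating out the
variables in $A$. If $X_j$ is local to $j$, then its \emph{marginal}
\begin{equation}\label{def:marg}
X_{j,A}:=\E_{S\setminus A}X_j
\end{equation}
acts only on the wires $(s,j)$ with $s\in A$.

\subsection{Stability form of the quantum Finner inequality}

Our first result is the quantum counterpart of the stability theorem of \cite{CD}.
It concerns arbitrary positive operators.

\begin{theorem}\label{thm:stab}
Let $X_j\ge0$ be local to $j$ with $\av{X_j}=1$ for each $j\in J$, and suppose
\begin{equation}\label{hyp}
\Big\langle\prod_{j\in J}X_j^{\lam_j}\Big\rangle\ge1-\eps .
\end{equation}
Let $\tau_{s,j}:=X_{j,\{s\}}$, a positive operator on the single wire $(s,j)$.
Then for every party $j$,
\begin{equation}\label{stab1}
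\Big\|X_j^{1/2}\Psi-\prod_{s\in S(j)}\tau_{s,j}^{1/2}\,\Psi\Big\|
\le\frac{6(|S(j)|-1)}{\mu}\sqrt\eps,
\end{equation}
and for every source $s$ and all $j,k\in J(s)$,
\begin{equation}\label{stab2}
\big\|\tau_{s,j}^{1/2}\psi_s-\tau_{s,k}^{1/2}\psi_s\big\|\le\frac3\mu\sqrt\eps .
\end{equation}
\end{theorem}

The bounds do not involve the dimensions, the norms of the $X_j$, or the size of
the network.

\subsection{The structure of models with small deficit}

We return to the setting of \eqref{def:p}. The \emph{post-selected state} is the
unit vector
\begin{equation}
\Phi:=p^{-1/2}\,\bE^{1/2}\Psi .
\end{equation}
Our main result says that a model with small deficit is close to a model of
failing sources.

\begin{theorem}\label{thm:struct}
There are $\eps_0,C>0$ depending only on $\mu$ and $\Delta$ such that the
following holds. Suppose $p\ge(1-\eps)\bar p$ with $0\le\eps\le\eps_0$. Then there
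is an orthogonal projection $\Pi_{s,j}$ on each $\cH_{s,j}$ such that, writing
\[
\Pi_s:=\prod_{j\in J(s)}\Pi_{s,j},\qquad q_s:=\av{\Pi_s},\qquad
\phi_s:=q_s^{-1/2}\,\Pi_s\psi_s,\qquad \phi:=\bigotimes_{s\in S}\phi_s,
\]
we have $q_s>0$ and:
\begin{enumerate}
\item[(a)] (The flags agree.) For every wire,
$\av{\Pi_{s,j}}\le(1+C\eps)q_s$.
\item[(b)] (Parties test the flags.) For every party $j$,
\[
\Big\|E_j\Psi-\prod_{s\in S(j)}\Pi_{s,j}\,\Psi\Big\|^2\le C\eps p_j,\qquad
\Big|p_j-\prod_{s\in S(j)}q_s\Big|\le C\eps p_j .
\]
\item[(c)] (The sources stay independent.) $|\av{\phi,\Phi}|^2\ge1-C|S|\eps$.
\end{enumerate}
\end{theorem}

Every error here is \emph{relative} to the probability of the event concerned.
This matters, since an additive error larger than $p$ would say nothing about the
rounds that are kept. At $\eps=0$ we obtain the structure found in \cite{BBS}, now
for sources with any number of parties.

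\subsection{Post-selected statistics}

Let party $j$ perform a measurement with finitely many outcomes. Let $M_{j,a}\ge0$
be the operators of the conclusive outcomes, so that $E_j=\sum_aM_{j,a}$. For a
tuple $\mathbf a=(a_j)$ of conclusive outcomes set
\[
M_{\mathbf a}:=\prod_jM_{j,a_j},\qquad \post(\mathbf a):=\av{M_{\mathbf a}}/p .
\]
We compare $\post$ with the outcome law $\her$ of the following \emph{heralded
model} on the same network. The sources emit the states $\phi_s$, and the parties
perform their original measurements. Each party relabels its inconclusive outcomes
as conclusive ones, by any fixed rule. No round is discarded.

A model is \emph{classical} if all wire states and measurement operators are
diagonal in fixed bases of the spaces $\cH_{s,j}$.

\begin{theorem}\label{thm:post}
Under the hypotheses of Theorem \ref{thm:struct}, for some $C=C(\mu,\Delta)$,
\begin{equation}\label{hell}
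\sum_{\mathbf a}\Big(\sqrt{\post(\mathbf a)}-\sqrt{\her(\mathbf a)}\Big)^2
\le C|S|\eps .
\end{equation}
If the original model is classical, then so is the heralded one, and
$\|\post-\her\|_{\mathrm{TV}}\le C|S|\eps$.
\end{theorem}

\begin{remark}[Measurement settings]
If party $j$ draws a setting $x$ with probability $\pi_j(x)$, record $x$ as part
of the outcome, take $M_{j,(x,a)}=\pi_j(x)M_{j,a|x}$, and let the relabeling
preserve $x$. The theorem then applies, and it does not assume that acceptance is
independent of the setting.
\end{remark}

\begin{remark}[Bell inequalities]
Let $\mathcal I$ be $L$-Lipschitz in total variation. If $\mathcal I\le0$ for all
quantum models on the network without post-selection, then
$\mathcal I(\post)\ls L\sqrt{|S|\eps}$. If $\mathcal I\le0$ for all classical
models without post-selection, then $\mathcal I(\post)\ls L|S|\eps$ for every
classical model. So any strict violation of such an inequality remains valid after
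post-selection once the deficit is small enough.

For example, add to the model of failing sources an independent loss of each
party's outcome with probability $1-\eta$. Then
$p/\bar p=\eta^{|J|-\sum_j\lam_j}$. The efficiency $\eta<1$ that suffices is
therefore independent of the emission probabilities $q_s$.
\end{remark}

The dependence on $\eps$ cannot be improved.

\begin{prop}\label{prop:sharp}
On the path with three parties and weights $\frac12$ there are classical models
with arbitrarily small deficit $\eps>0$ and the following properties. The vector
$\Phi$, which equals $(E_j/p_j)^{1/2}\Psi$ for the middle party $j$, is at distance
at least $\frac12\sqrt\eps$ from every product vector over the two sources. The law
$\post$ is at squared Hellinger distance at least $\eps/4$, and at total variation
distance at least $\eps/8$, from the outcome law of every quantum model on this
network without post-selection.
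\end{prop}

\subsection{Discussion and future directions}

For quantum models, \eqref{hell} gives total variation distance $O(\sqrt\eps)$,
against $O(\eps)$ for classical ones. We do not know whether some other quantum
model, not necessarily the heralded one, always achieves $O(\eps)$.

Our theorems concern small deficits. Remark \ref{rmk:far} gives a bound that holds
for every value of $p/\bar p$, but only across one bipartition of the sources at a
time. It would be interesting to know whether $\Phi$ always has overlap at least
$(p/\bar p)^{O(1)}$ with a product over all sources.

Finally, the results are about the probabilities of a single round. We have not
optimized the constants, and we do not address the estimation of the deficit from
finitely many rounds.

\subsection{Notational conventions}

We write $f\ls g$ or $f=O(g)$ if $|f|\le Cg$ with $C$ depending only on $\mu$ and
$\Delta$. For vectors, $u\approx v$ means $\|u-v\|\ls\sqrt\eps$. We set $F^0=1$.
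The squared Hellinger distance is the sum in \eqref{hell}.

By the spectral theorem, commuting self-adjoint operators are random variables on
a common probability space, with expectation $\av{\cdot}$. Scalar inequalities
apply to them pointwise. Operators on disjoint sets of sources are independent.
For positive $F,G$, commuting or not, we use the pseudometric
\[
\dd(F,G):=\|F^{1/2}\Psi-G^{1/2}\Psi\|.
\]
If $F,F'$ act on one set of sources, $G,G'$ act on a disjoint set, and all four
have mean one, then
\begin{equation}\label{tensor}
\dd(FG,F'G')\le\dd(F,F')+\dd(G,G').
\end{equation}

\subsection{Organization of the paper}

Section \ref{sec:ideas} explains the argument. Theorem \ref{thm:stab} is proved in
Section \ref{sec:stab} and Theorem \ref{thm:struct} in Section \ref{sec:struct}.
Section \ref{sec:post} contains the proofs of Theorem \ref{thm:post} and
Proposition \ref{prop:sharp}. The appendix proves the operator form of Finner's
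inequality that is used throughout.

\section{Proof ideas}\label{sec:ideas}

\subsection{The commutative scheme}

Finner's inequality is proved by integrating out one variable at a time with
H\"older's inequality. The idea of \cite{CD} is that near-equality at the end
forces near-equality at each step, in every order of integration. Stability of
H\"older's inequality then compares the functions with their marginals, and these
comparisons assemble into a tensor product. In their application a last step shows
that a tensor product which is nearly an indicator is nearly the indicator of a
product set. We follow the same plan, with the averages $\E_A$ in place of
integrals.

\subsection{The obstruction}

Fix a party $j$ and $A\subseteq S(j)$, and average out the sources outside $A$. The
marginals of the other parties combine into
\begin{equation}\label{def:B}
B_A:=\prod_{l\ne j}X_{l,A}^{\lam_l'},\qquad \lam_l':=\frac{\lam_l}{1-\lam_j}.
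\end{equation}
This operator commutes with $X_{j,A}$, so scalar stability shows that the two are
close. In the triangle network this proves \eqref{stab1} up to a change of wires.
Indeed, each other party shares just one source with $j$, so $B_{S(j)}$ is already
a product over sources.

Now take four parties, each three of which share a source. Two parties then have
two sources in common, and $B_{S(j)}$ has no evident product form. One would like
to compare $B_A$ with a product of its marginals. But an operator need not commute
with its marginals, so no pointwise comparison is available. There is also no
joint law of hidden variables to which the entropy method could be applied.

\subsection{A commuting witness}

Choose a second party $k$, and split $A$ into $A_1=A\cap S(k)$ and
$A_2=A\setminus S(k)$. In place of $B_{A_2}$ we use $X_{j,A_2}$. It is close to
$B_{A_2}$, and since it acts on the wires of $j$, it commutes with both $B_A$ and
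$B_{A_2}$. Moving an operator from one party to another in this way is a familiar
device in self-testing; see \cite{SB}.

What makes the witness useful is an inequality for a suitable power mean $N$:
\begin{equation}\label{witness}
\big\langle N(B_A,\,X_{k,A_1}X_{j,A_2})\big\rangle
\le\big\langle N(B_{A_2},\,X_{j,A_2})\big\rangle .
\end{equation}
Each side involves only commuting operators, although the two sides do not commute
with each other. The right side is $1+O(\eps)$. Strict convexity of $N$ then forces
the two arguments on the left to be close, which splits $A$ into $A_1$ and $A_2$
with no loss in the exponent.

\section{Stability for positive operators}\label{sec:stab}

\subsection{The operator form of Finner's inequality}

The maps $\E_A$ are unital and order preserving, and they satisfy
$\E_A\E_{A'}=\E_{A\cup A'}$ and $\E_SF=\av F$. If $G$ does not act on $\cH_A$, then
$\E_A(FG)=(\E_AF)G$. We also use the L\"owner--Heinz theorem: $0\le F\le G$ implies
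$F^t\le G^t$ for $0\le t\le1$.

\begin{lemma}\label{lem:op}
Let $A\subseteq S$.
\begin{enumerate}
\item[(a)] Let $F,G\ge0$ commute, and suppose $\E_AF$ and $\E_AG$ commute. Then for
$0<t<1$,
\[
\E_A(F^tG^{1-t})\le(\E_AF)^t(\E_AG)^{1-t}.
\]
\item[(b)] Let $F_l\ge0$ be local to $l$, and let $\theta_l\ge0$ satisfy
$\sum_{l\in J(s)}\theta_l\le1$ for every $s\in A$. Then
\[
\E_A\prod_{l\in J}F_l^{\theta_l}\le\prod_{l\in J}(\E_AF_l)^{\theta_l}.
\]
\end{enumerate}
\end{lemma}

Part (a) is a case of Ando's inequality for operator means \cite{Ando,KA}, and (b)
follows from it by Finner's induction. Both are proved in the appendix. Taking
$A=S$ and $F_l=E_l$ in (b), and using $E_l\le E_l^{\lam_l}$, gives \eqref{finner}.

\subsection{Two scalar estimates}

Put
\[
r:=\frac1{1-\mu}\in(1,2],\qquad N(a,b):=\Big(\frac{a^r+b^r}2\Big)^{1/r}.
\]

\begin{lemma}\label{lem:scalar}
For $a,b\ge0$ and $\mu\le\lam\le1-\mu$,
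\begin{gather}
a^\lam b^{1-\lam}\le\lam a+(1-\lam)b-\mu(\sqrt a-\sqrt b)^2,\label{young}\\
\frac{r-1}6(\sqrt a-\sqrt b)^2\le N(a,b)-\frac{a+b}2\le(r-1)(\sqrt a-\sqrt b)^2.
\label{mean}
\end{gather}
\end{lemma}

\begin{proof}
The first bound is from \cite{KM}. By symmetry assume $\lam\le\frac12$. Then the
AM--GM inequality gives
\[
a^\lam b^{1-\lam}\le2\lam\sqrt{ab}+(1-2\lam)b
=\lam a+(1-\lam)b-\lam(\sqrt a-\sqrt b)^2.
\]

For \eqref{mean}, by homogeneity take $a=1+t$ and $b=1-t$ with $|t|\le1$. Then
$(\sqrt a-\sqrt b)^2=2-2\sqrt{1-t^2}\in[t^2,2t^2]$. The series
$N^r=\sum_{m\ge0}\binom r{2m}t^{2m}$ has nonnegative coefficients, which sum to
$2^{r-1}\le r$. Hence
\[
\tfrac12r(r-1)t^2\le N^r-1\le(r-1)t^2 .
\]
The upper bound follows from $N-1\le N^r-1$. For the lower bound, convexity gives
$N^r-1\le rN^{r-1}(N-1)$, and $N^{r-1}\le N^{r/2}\le\sqrt2$. Thus
$N-1\ge(r-1)t^2/(2\sqrt2)$, which suffices since $4\sqrt2<6$.
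\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}

Fix $j$, and for $A\subseteq S(j)$ define $B_A$ by \eqref{def:B}. Note that
$\av{X_{l,A}}=1$ for all $l$ and $A$, and that
\begin{equation}\label{lamprime}
\sum_{l\in J(s)\setminus\{j\}}\lam_l'=1\qquad\text{for every }s\in S(j).
\end{equation}

\medskip\noindent{\bf Step 1: Comparing $j$ with the other parties.}
We claim that for every $A\subseteq S(j)$,
\begin{equation}\label{step1}
1-\frac\eps\mu\le\av{B_A}\le1,\qquad \dd(X_{j,A},B_A)^2\le\frac\eps\mu .
\end{equation}
The bound $\av{B_A}\le1$ follows from \eqref{lamprime} and Lemma \ref{lem:op}(b),
applied on $A$ with weights $\lam_l'$ for $l\ne j$ and weight $0$ for $j$. Next
apply that lemma on $S\setminus A$ to the left side of \eqref{hyp}. Since $X_{j,A}$
and $B_A$ commute, \eqref{young} gives
\[
1-\eps\le\big\langle X_{j,A}^{\lam_j}B_A^{1-\lam_j}\big\rangle
\le1-(1-\lam_j)\big(1-\av{B_A}\big)-\mu\,\dd(X_{j,A},B_A)^2 .
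\]
Both subtracted terms are nonnegative and $1-\lam_j\ge\mu$, so \eqref{step1}
follows.

\medskip\noindent{\bf Step 2: The witness inequality.}
Let $A\subseteq S(j)$ and $k\ne j$, and set
\[
A_1:=A\cap S(k),\qquad A_2:=A\setminus S(k),\qquad
W:=X_{k,A}=X_{k,A_1},\qquad Z:=X_{j,A_2}.
\]
We prove \eqref{witness}, that is, $\av{N(B_A,WZ)}\le\av{N(B_{A_2},Z)}$. Define
\[
\Gamma:=W^{(\lam_k'-\mu)r}\prod_{l\ne j,k}X_{l,A}^{\lam_l'r}.
\]
The exponents are nonnegative, as $\lam_k'\ge\lam_k\ge\mu$. Each $s\in A_1$ is wired
to both $j$ and $k$, so by \eqref{lamprime} the exponents of the parties of $s$ sum
to $(1-\mu)r=1$. We have $\E_{A_1}W=1=X_{k,A_2}$ and $\E_{A_1}X_{l,A}=X_{l,A_2}$.
Lemma \ref{lem:op}(b) therefore yields
\begin{equation}\label{Gamma}
\E_{A_1}\Gamma\le B_{A_2}^r .
\end{equation}

The operators $W$, $Z$ and $X_{l,A}$ with $l\ne j,k$ are local to different parties,
so they commute. Since $B_A^r=W^{\mu r}\Gamma$ and $W^r=W^{\mu r}W$,
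\[
\big(B_A^r+(WZ)^r\big)^{1/r}=W^\mu\,(\Gamma+WZ^r)^{1-\mu}.
\]
We apply Lemma \ref{lem:op}(a) to the right side. Its hypothesis holds because
$\E_{A_1}W=1$. Also $Z$ does not act on $\cH_{A_1}$, so $\E_{A_1}(WZ^r)=Z^r$. Using
\eqref{Gamma} and the L\"owner--Heinz theorem, we get
\[
\E_{A_1}\big(B_A^r+(WZ)^r\big)^{1/r}
\le\big(\E_{A_1}\Gamma+Z^r\big)^{1-\mu}
\le\big(B_{A_2}^r+Z^r\big)^{1/r}.
\]
Taking expectations and dividing by $2^{1/r}$ proves \eqref{witness}.

\medskip\noindent{\bf Step 3: One split.}
We have $\av{WZ}=\av Z=1$, since $W$ and $Z$ act on disjoint sets of sources. Apply
the lower bound in \eqref{mean} to the commuting pair $(B_A,WZ)$, and the upper
bound to the commuting pair $(B_{A_2},Z)$. By \eqref{witness}, and by
\eqref{step1} for $A$ and for $A_2$,
\[
\frac{r-1}6\,\dd(B_A,WZ)^2
\le\frac{\av{B_{A_2}}-\av{B_A}}2+(r-1)\,\dd(B_{A_2},Z)^2
\le\frac\eps{2\mu}+(r-1)\frac\eps\mu .
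\]
As $r-1=\mu/(1-\mu)$, this gives
$\dd(B_A,WZ)^2\le3(1+\mu)\eps/\mu^2\le\frac92\eps/\mu^2$. By \eqref{step1} we also
have $\dd(X_{j,A},B_A)^2\le\frac12\eps/\mu^2$. The triangle inequality gives
\begin{equation}\label{split0}
\dd\big(X_{j,A},\,X_{k,A_1}X_{j,A_2}\big)\le3\sqrt\eps/\mu .
\end{equation}

\medskip\noindent{\bf Step 4: Splitting into single sources.}
If $A\subseteq S(j)\cap S(k)$, then $A_2=\emptyset$, and \eqref{split0} reads
$\dd(X_{j,A},X_{k,A})\le3\sqrt\eps/\mu$. The case $A=\{s\}$ is \eqref{stab2}. For
general $A\subseteq S(j)$, use this bound on $A_1$ together with \eqref{tensor} and
\eqref{split0} to obtain
\begin{equation}\label{split}
\dd\big(X_{j,A},\,X_{j,A_1}X_{j,A_2}\big)\le6\sqrt\eps/\mu .
\end{equation}

Suppose $A$ contains two distinct sources. By Assumption \ref{assume}, some party
$k$ is wired to exactly one of them, and $k\ne j$. For this $k$ both $A_1$ and $A_2$
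are nonempty. Induction on $|A|$, using \eqref{split} and \eqref{tensor}, now gives
\[
\dd\Big(X_{j,A},\prod_{s\in A}\tau_{s,j}\Big)\le6(|A|-1)\sqrt\eps/\mu
\]
for all nonempty $A\subseteq S(j)$. The case $A=S(j)$ is \eqref{stab1}. \qed

\section{The structure of models with small deficit}\label{sec:struct}

Throughout this section $p\ge(1-\eps)\bar p$, and $\eps\le\frac12$ is sufficiently
small depending on $\mu$ and $\Delta$. In particular $\bar p-p\le2\eps p$. We use
the scalar inequality
\begin{equation}\label{xmu}
x^{1-\mu}-x\ge\mu x(1-x),\qquad 0\le x\le1,
\end{equation}
which follows from $x^{-\mu}-1\ge\mu\log(1/x)\ge\mu(1-x)$.

\subsection{Conditioning on one party}

Let
\[
\omega_j:=p_j^{-1/2}E_j^{1/2}\psi_{S(j)}\in\cH_{S(j)}
\]
be the state of the sources of $j$, given that $j$ alone accepts. The next lemma
shows that acceptance by the other parties hardly changes this state. It is the
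link between Theorem \ref{thm:stab}, which is local, and the global state $\Phi$.

\begin{lemma}\label{lem:cut}
For every $j$, the squared distance from $\Phi$ to the subspace
$\omega_j\otimes\cH_{S\setminus S(j)}$ is at most $4\eps/\mu$.
\end{lemma}

\begin{proof}
Let $U\xi:=\omega_j\otimes\xi$, an isometry onto this subspace. Put
$\xi_0:=\psi_{S\setminus S(j)}$ and
\[
K:=\prod_{k\ne j}E_k,\qquad Q:=U^*KU=p_j^{-1}\,\E_{S(j)}\bE .
\]
Then $0\le Q\le1$, $\av Q=p/p_j$, and $\Phi=(p_j/p)^{1/2}K^{1/2}U\xi_0$.

Set $\theta_j:=(\lam_j-\mu)r$, and $\theta_k:=\lam_kr$ for $k\ne j$. By \eqref{mu}
these numbers lie in $[0,1]$, so $\bE\le\prod_lE_l^{\theta_l}$. They sum to one at
each source in $S(j)$. With $Y_k:=\E_{S(j)}E_k$, Lemma \ref{lem:op}(b) gives
\[
p_jQ\le p_j^{\theta_j}\prod_{k\ne j}Y_k^{\theta_k}.
\]
Raise this to the power $1-\mu$, take expectations, and bound
$\av{\prod_{k\neq j}Y_k^{\lam_k}}$ by $\prod_{k\ne j}p_k^{\lam_k}$ using the same
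lemma. The result is
\begin{equation}\label{Qbound}
p_j\av{Q^{1-\mu}}\le\bar p .
\end{equation}
Since $p_j\av Q=p$, inequality \eqref{xmu} yields $p_j\av{Q-Q^2}\le2\eps p/\mu$.

Using $(\sqrt x-x)^2\le x-x^2$ on $[0,1]$ for the first line, we have
\begin{align*}
\|(K^{1/2}-K)U\xi_0\|^2&\le\av{Q-U^*K^2U},\\
\|(KU-UQ)\xi_0\|^2&=\av{U^*K^2U-Q^2}.
\end{align*}
Hence $\|K^{1/2}U\xi_0-UQ\xi_0\|^2\le2\av{Q-Q^2}$. Multiplying by $p_j/p$ proves the
lemma.
\end{proof}

\begin{remark}\label{rmk:far}
Inequality \eqref{Qbound} does not need the deficit to be small. If the $E_k$ are
projections, then $\|U^*\Phi\|^2=\av{Q^2}/\av Q$. Apply Jensen's inequality to
$x\mapsto x^{-\mu}$ under the law of $Q$ weighted by $Q/\av Q$. This gives the
sharpened Finner inequality $p\le\|U^*\Phi\|^{2\mu}\,\bar p$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:struct}}

Set $X_j:=E_j/p_j$. Since $E_j^{\lam_j}\ge E_j$, hypothesis \eqref{hyp} holds, and
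Theorem \ref{thm:stab} applies to the marginals $\tau_{s,j}$.

\medskip\noindent{\bf Step 1: Each $E_j$ is nearly a projection.}
Apply Lemma \ref{lem:op}(b) on $S$ with $F_j=E_j^{1/\lam_j}$ and $F_k=E_k$ for
$k\ne j$. This gives
$p\le\av{E_j^{1/\lam_j}}^{\lam_j}\prod_{k\ne j}p_k^{\lam_k}$, so
\[
\av{E_j^{1/\lam_j}}\ge(1-\eps)^{1/\lam_j}p_j\ge(1-\eps/\mu)p_j .
\]
On $[0,1]$ we have $x^{1/\lam_j}\le x^{1+\mu}\le x-\mu x(1-x)$. Therefore
\begin{equation}\label{nearproj}
\av{E_j(1-E_j)}\le\eps p_j/\mu^2 .
\end{equation}

\medskip\noindent{\bf Step 2: Each marginal nearly takes two values.}
For $t>0$ let $D_t(x):=\min(|x|,|x-t|)$. This function is $1$-Lipschitz, and
$D_t(xy)=yD_{t/y}(x)$ for $y>0$. Since $D_1(\sqrt x)^2\le2x(1-x)$ on $[0,1]$,
\eqref{nearproj} gives
\[
\big\langle D_t(X_j^{1/2})^2\big\rangle\ls\eps\qquad\text{for }t=p_j^{-1/2}.
\]

Fix $j$. For each $s\in S(j)$ choose $k(s)\in J(s)\setminus\{j\}$, and put
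$\sigma_s:=\tau_{s,k(s)}$. These operators commute with $X_j$, are independent, and
have mean one. By \eqref{stab1}, \eqref{stab2} and \eqref{tensor},
$\dd(X_j,\prod_s\sigma_s)\ls\sqrt\eps$. We may use the Lipschitz bound pointwise,
because all the operators commute, and obtain
\[
\Big\langle D_t\Big(\prod_{s\in S(j)}\sigma_s^{1/2}\Big)^2\Big\rangle\ls\eps .
\]

Fix $s\in S(j)$ and let $\nu$ be the law of
$\prod_{s'\in S(j)\setminus\{s\}}\sigma_{s'}$. By independence the last expectation
equals
\[
\int_{(0,\infty)}\big\langle D_{t/\sqrt y}(\sigma_s^{1/2})^2\big\rangle\;y\,\nu(dy),
\]
and $y\,\nu(dy)$ is a probability measure. So there is $t_s>0$ with
$\av{D_{t_s}(\sigma_s^{1/2})^2}\ls\eps$.

Fix one such $t_s$ for every source $s$, using any one of its parties as $j$. The
operators $\tau_{s,k}$, $k\in J(s)$, commute with each other, so \eqref{stab2} shows
that $\av{D_{t_s}(\tau_{s,k}^{1/2})^2}\ls\eps$ for all $k\in J(s)$. Let $\Pi_{s,k}$
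be the spectral projection of $\tau_{s,k}^{1/2}$ onto $[t_s/2,\infty)$. The last
bound says exactly that
\begin{equation}\label{flat}
\tau_{s,k}^{1/2}\psi_s\approx t_s\Pi_{s,k}\psi_s\qquad\text{for all }k\in J(s).
\end{equation}

\medskip\noindent{\bf Step 3: Proof of (a).}
The left side of \eqref{flat} is a unit vector, so
$t_s^2\av{\Pi_{s,k}}\in[\frac12,2]$. By \eqref{flat} and \eqref{stab2},
$t_s^2\av{(\Pi_{s,k}-\Pi_{s,l})^2}\ls\eps$ for $k,l\in J(s)$. These projections
commute, and so
\[
0\le\Pi_{s,k}-\Pi_s\le\sum_{l\in J(s)}(\Pi_{s,k}-\Pi_{s,l})^2 .
\]
As $|J(s)|\le1/\mu$, we get $t_s^2\av{\Pi_{s,k}-\Pi_s}\ls\eps$. Hence
$t_s^2q_s\ge\frac14$, and (a) follows.

We also get $\tau_{s,k}^{1/2}\psi_s\approx t_s\Pi_s\psi_s$. If $u$ is a unit vector
and $v\neq0$, then $\|u-v/\|v\|\,\|\le2\|u-v\|$. Thus
$\tau_{s,k}^{1/2}\psi_s\approx\phi_s$, and \eqref{stab1} gives
\begin{equation}\label{omega}
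\omega_j\approx\bigotimes_{s\in S(j)}\phi_s\qquad\text{for every }j.
\end{equation}

\medskip\noindent{\bf Step 4: Proof of (b).}
Fix $j$, choose $k(s)$ as in Step 2, and put
\[
\Pi^\circ:=\prod_{s\in S(j)}\Pi_s,\qquad
\Pi':=\prod_{s\in S(j)}\Pi_{s,k(s)},\qquad
\Pi'':=\prod_{s\in S(j)}\Pi_{s,j}.
\]
Let $q^\circ:=\av{\Pi^\circ}=\prod_{s\in S(j)}q_s$ and $q':=\av{\Pi'}$. Both $\Pi'$
and $\Pi''$ dominate $\Pi^\circ$. By (a) and independence,
\begin{equation}\label{sandwich}
\av{\Pi'-\Pi^\circ}+\av{\Pi''-\Pi^\circ}\ls\eps q^\circ .
\end{equation}
Together with \eqref{omega}, this shows $\omega_j\approx\Pi'\psi_{S(j)}/\sqrt{q'}$.

The projection $\Pi'$ commutes with $E_j$. Apply the contraction $1-\Pi'$ to the
last relation. Then apply $(1-E_j)^{1/2}$ to it instead, and use \eqref{nearproj}.
We find
\begin{equation}\label{twosided}
\av{E_j(1-\Pi')}\ls\eps p_j,\qquad \av{\Pi'(1-E_j)}\ls\eps q' .
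\end{equation}
So $\av{E_j\Pi'}$ equals both $(1+O(\eps))p_j$ and $(1+O(\eps))q'$. With
\eqref{sandwich} this proves $|p_j-q^\circ|\ls\eps p_j$. Finally,
\[
(E_j-\Pi')^2\le E_j(1-\Pi')+\Pi'(1-E_j),
\]
so $\|(E_j-\Pi')\Psi\|^2\ls\eps p_j$. By \eqref{sandwich} we may replace $\Pi'$ with
$\Pi''$, which proves (b).

\medskip\noindent{\bf Step 5: Proof of (c).}
Let $R_s$ be the projection onto $\phi_s\otimes\cH_{S\setminus\{s\}}$, and take any
$j\in J(s)$. By Lemma \ref{lem:cut}, $\Phi\approx\omega_j\otimes\xi$ for some $\xi$
with $\|\xi\|\le1$. By \eqref{omega}, $\|(1-R_s)\Phi\|\ls\sqrt\eps$. The $R_s$
commute, and their product is the projection onto $\phi$. Hence
\[
1-|\av{\phi,\Phi}|^2\le\sum_{s\in S}\|(1-R_s)\Phi\|^2\ls|S|\eps .
\]
This completes the proof. \qed

\section{Proofs of the results on post-selection}\label{sec:post}

\subsection{Proof of Theorem \ref{thm:post}}

By Theorem \ref{thm:struct}(c) there is a complex number $z$ with $|z|=1$ and
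\begin{equation}\label{close}
\|\Phi-z\phi\|^2\ls|S|\eps .
\end{equation}
We first bound the probability $f:=\av{\phi,(1-\bE)\phi}$ that some party has an
inconclusive outcome in the heralded model. By \eqref{mu},
$\bE^{1-\mu}\le\prod_jE_j^{\lam_j}$, so $\av{\bE^{1-\mu}}\le\bar p$ by Lemma
\ref{lem:op}(b). Inequality \eqref{xmu} then gives
\[
\|(1-\bE)^{1/2}\Phi\|^2=\av{\bE(1-\bE)}/p\le2\eps/\mu .
\]
With \eqref{close} we conclude that $f\ls|S|\eps$.

Let $P^0(\mathbf a):=\|M_{\mathbf a}^{1/2}\phi\|^2$. We have $\her\ge P^0$, and the
total mass of the difference is $f$. Hence
$\sum_{\mathbf a}(\sqrt{\her}-\sqrt{P^0})^2\le f$. On the other hand
$\sqrt{\post(\mathbf a)}=\|M_{\mathbf a}^{1/2}\Psi\|/\sqrt p$ and
$\sum_{\mathbf a}M_{\mathbf a}=\bE$, so
\[
\sum_{\mathbf a}\Big(\sqrt{\post(\mathbf a)}-\sqrt{P^0(\mathbf a)}\Big)^2
\le\sum_{\mathbf a}\big\|M_{\mathbf a}^{1/2}(p^{-1/2}\Psi-z\phi)\big\|^2
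=\|\Phi-z\bE^{1/2}\phi\|^2 .
\]
Since $(1-\sqrt x)^2\le1-x$ on $[0,1]$, we have $\|\phi-\bE^{1/2}\phi\|^2\le f$. The
right side is therefore $O(|S|\eps)$ by \eqref{close}. This proves \eqref{hell}.

Now suppose the model is classical. The marginals $\tau_{s,j}$ are diagonal, hence
so are the $\Pi_{s,j}$, and the heralded model is classical. Put
$\Pi:=\prod_s\Pi_s$ and $q:=\av\Pi$. As $\Pi$ commutes with every $M_{\mathbf a}$,
\[
\min\big(\post(\mathbf a),\her(\mathbf a)\big)
\ge\frac{\av{M_{\mathbf a}\Pi}}{\max(p,q)} .
\]
The numerators sum to $\av{\bE\Pi}$. We have $\av{\bE\Pi}/q=1-f$, and
$\av{\bE\Pi}/p=1-\|(1-\Pi)\Phi\|^2\ge1-\|\Phi-z\phi\|^2$. Summing over $\mathbf a$
gives $\|\post-\her\|_{\mathrm{TV}}\ls|S|\eps$. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}

Let each source send to its two parties a common bit, equal to $1$ with probability
$t\in(0,\frac12]$. The end parties always accept and output their bits. The middle
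party rejects if both its bits are $1$, and otherwise outputs a constant. Then
$p=1-t^2$ and $\bar p=\sqrt p$, so the deficit is $\eps=1-\sqrt{1-t^2}\le t^2$.

In the orthonormal bases indexed by the two bits, $\Phi$ has coefficient matrix
\[
T=\frac1{\sqrt p}\begin{pmatrix}1-t&\sqrt{t(1-t)}\\ \sqrt{t(1-t)}&0\end{pmatrix}.
\]
This matrix has Frobenius norm one and $|\det T|\ge t/2$. Its smaller singular value
is therefore at least $t/2$, and so is its Frobenius distance from every matrix of
rank at most one. This proves the claim about $\Phi$.

The entries of $T$ are also the square roots of the values of $\post$. Without
post-selection the end parties are independent in every quantum model, so the
corresponding matrix of square roots has rank one. This gives the Hellinger bound.

Finally, view outcome laws as $2\times2$ matrices. Then $|\det\post|\ge t^2/4$,
while a product law has determinant zero. On probability matrices the determinant
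is $1$-Lipschitz for the entrywise $\ell^1$ norm. So the total variation distance
is at least $t^2/8\ge\eps/8$. \qed

\appendix
\section{Proof of the operator form of Finner's inequality}

\begin{proof}[Proof of Lemma \ref{lem:op}(a)]
Adding a small multiple of the identity and passing to the limit, we may assume
that $F$ and $G$ are invertible. The parallel sum $F:G:=(F^{-1}+G^{-1})^{-1}$ of two
positive invertible operators satisfies
\[
\av{v,(F:G)v}=\min_{x+y=v}\big\{\av{x,Fx}+\av{y,Gy}\big\},
\]
as one sees by completing the square. Take $v$ in the range of the isometry $V_A$,
and restrict $x$ and $y$ to that range. This shows
$\E_A(F:G)\le(\E_AF):(\E_AG)$. For commuting $F$ and $G$ the functional calculus
gives
\[
F^tG^{1-t}=\frac{\sin\pi t}{\pi}\int_0^\infty(F:uG)\,u^{t-2}\,du .
\]
Apply $\E_A$ and the preceding bound under the integral. Then use the same formula
for the commuting pair $\E_AF$, $\E_AG$.
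\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:op}(b)]
Averaging preserves order and locality, so it suffices to treat $A=\{s\}$. Write
$\E$ for $\E_{\{s\}}$. The factors with $l\notin J(s)$ are unchanged by $\E$. They
are positive and act on other parties, so they can be removed from both sides.

It remains to consider $m$ parties, labeled $1,\dots,m$, whose weights sum to at
most one. We induct on $m$, the case $m=0$ being trivial. If $\theta_m=0$, use the
inductive hypothesis. If $\theta_m=1$, all other weights vanish and equality holds.
Otherwise put
\[
G:=\prod_{l<m}F_l^{\theta_l/(1-\theta_m)} .
\]
Both $G$ and $\E G$ act only on the wires of parties $l<m$, so they commute with
$F_m$ and $\E F_m$. By part (a), the inductive hypothesis and the L\"owner--Heinz
theorem,
\[
\E\prod_{l\le m}F_l^{\theta_l}=\E\big(F_m^{\theta_m}G^{1-\theta_m}\big)
\le(\E F_m)^{\theta_m}(\E G)^{1-\theta_m}
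\le\prod_{l\le m}(\E F_l)^{\theta_l}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ammari} B. Ammari.
Sharp quantitative stability of extremizable Brascamp--Lieb inequalities.
arXiv:2611.39551, 2026.

\bibitem{Ando} T. Ando.
Concavity of certain maps on positive definite matrices and applications to
Hadamard products. \emph{Linear Algebra Appl.} 26 (1979), 203--241.

\bibitem{BC} J. Bennett and M. Christ.
Remarks on Gaussian-stability for Brascamp--Lieb inequalities.
arXiv:2601.05551, 2026.

\bibitem{BBS} S. Boreiri, N. Brunner and P. Sekatski.
Bell nonlocality in quantum networks with unreliable sources: loophole-free
postselection via self-testing. arXiv:2501.14027, 2025.

\bibitem{BUBS} S. Boreiri, B. Ulu, N. Brunner and P. Sekatski.
Noise-robust proofs of quantum network nonlocality. arXiv:2311.02182, 2023.

\bibitem{CD} N. A. Cook and A. Dembo.
Typical structure of sparse exponential random graph models.
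\emph{Ann. Appl. Probab.} 34 (2024). arXiv:2208.06397.

\bibitem{EFKY} D. Ellis, E. Friedgut, G. Kindler and A. Yehudayoff.
Geometric stability via information theory. \emph{Discrete Anal.} (2016),
Paper No. 10.

\bibitem{Finner} H. Finner.
A generalization of H\"older's inequality and some probability inequalities.
\emph{Ann. Probab.} 20 (1992), 1893--1901.

\bibitem{KM} F. Kittaneh and Y. Manasrah.
Improved Young and Heinz inequalities for matrices.
\emph{J. Math. Anal. Appl.} 361 (2010), 262--269.

\bibitem{KA} F. Kubo and T. Ando.
Means of positive linear operators. \emph{Math. Ann.} 246 (1980), 205--224.

\bibitem{Luo} M.-X. Luo.
Network configuration theory for all networks. arXiv:2107.05846, 2021.

\bibitem{OBSS} D. Orsucci, J.-D. Bancal, N. Sangouard and P. Sekatski.
How post-selection affects device-independent claims under the fair sampling
assumption. \emph{Quantum} 4 (2020), 238.

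\bibitem{RB} M.-O. Renou and S. Beigi.
Network nonlocality via rigidity of token counting and color matching.
\emph{Phys. Rev. A} 105 (2022), 022408.

\bibitem{RWBBGB} M.-O. Renou, Y. Wang, S. Boreiri, S. Beigi, N. Gisin and N. Brunner.
Limits on correlations in networks for quantum and no-signaling resources.
\emph{Phys. Rev. Lett.} 123 (2019), 070403. arXiv:1901.08287.

\bibitem{SB} I. \v Supi\'c and J. Bowles.
Self-testing of quantum systems: a review. \emph{Quantum} 4 (2020), 337.

\bibitem{TPLR} A. Tavakoli, A. Pozas-Kerstjens, M.-X. Luo and M.-O. Renou.
Bell nonlocality in networks. \emph{Rep. Prog. Phys.} 85 (2022), 056001.
arXiv:2104.10700.

\end{thebibliography}

\end{document}
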